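# A Complete Induction Principle for Lower Bounds on Probabilistic Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Park induction proves every true upper bound on the expected outcome of a probabilistic loop from a single invariant. We give a counterpart for lower bounds. A certificate consists of three functions of the program state and a sequence of constants, and it is checked by applying the loop body to two symbolic expressions. Whenever the expected outcome is finite, one certificate proves its exact value. This holds for unbounded expectations, divergent and nested loops, demonic nondeterminism and, for any given input distribution, continuous sampling. For discrete programs without nondeterminism, a fourth function removes the finiteness assumption. In the setting of Hark, Kaminski, Giesl and Katoen, the rule therefore proves every true lower bound on every weakest preexpectation and expected runtime.

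## 1. Introduction

The expected outcome of a probabilistic loop is the least fixed point $\mu$ of a monotone map $\Phi$. Park induction says that $\Phi(I)\le I$ implies $\mu\le I$, and the choice $I=\mu$ shows that this rule is complete. The dual implication, from $I\le\Phi(I)$ to $I\le\mu$, is false.

Hark, Kaminski, Giesl and Katoen [1] asked for side conditions that repair it. The conditions should apply the loop body only finitely often, and should not require inventing a sequence of approximations and finding its limit. We give such conditions and prove that they are complete.

### Previous results

- The optional stopping rules of [1] require almost-sure termination. For unbounded expectations they also require a bounded number of iterations, or a finite expected number together with a difference bound. The rules of McIver and Morgan [2] require bounded expectations. Feng et al. [3] treat divergent loops through terminating under-approximations.
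- Majumdar and Sathiyanarayana [5] gave a complete rule for *almost-sure termination* of discrete programs with demonic choice, and showed that the rule of [4] is also complete. To prove a termination probability of at least $p$, they need a separate certificate for each $p-1/n$. The quantitative rules of [7] are likewise complete only up to an arbitrarily small error. Labbadi et al. [6] extended the almost-sure rule to continuous Markov processes without nondeterminism.
- Kura, Unno and Tsukada [8] gave a rule that can prove exact lower bounds for unbounded expectations and divergent loops. They note that it is incomplete and cannot directly prove the bound $\infty$. They also identify nondeterminism as a technical obstacle.
- Bahari Kordabad et al. [9] obtained complete certificates for long-run average costs of positive recurrent countable Markov chains, by applying [5] to a Doob transform. Their method can be adapted to finite total rewards of countable Markov chains, so I do not count that special case as a main contribution. The reduction needs finite values, and it fails under nondeterminism (Section 7).

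### What is new

Theorem 1 gives exact completeness for all finite expected outcomes, in the presence of both demonic choice and continuous sampling. To my knowledge, two special cases are already new: a single exact certificate for termination probabilities in the setting of [5], and a complete rule for almost-sure termination with both features.

Theorem 2 gives completeness in the setting of [1], including infinite values, with no hypothesis on the loop or the postexpectation.

The rule borrows truncated invariants from [4] and variants bounded on sublevel sets from [5]. Summing errors along a sparse subsequence is an idea of Mertens, Samuel-Cahn and Zamir [10]. The use of concavity is in the spirit of Krasnosel'skii [11].

## 2. The rule and the theorems

Let $S$ be a measurable space. If $S$ is countable, all subsets are measurable. An *expectation* is a measurable function $S\to[0,\infty]$. It is *finite* if it never takes the value $\infty$; it may still be unbounded. Operations and inequalities are pointwise. We write $\wedge,\vee$ for minimum and maximum, $[\cdot]$ and $1_E$ for indicators, and $x^+=x\vee0$. We use $0\cdot\infty=0$.

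A map $\Phi$ on expectations is **admissible** if it has three properties.

1. It is monotone and preserves suprema of increasing sequences.
2. It is *concave*: $\Phi(\theta X+(1-\theta)Y)\ge\theta\Phi(X)+(1-\theta)\Phi(Y)$ for $\theta\in[0,1]$.
3. It is *dominated* by some sub-Markov kernel $Q$: if $X=Y$ almost everywhere for $Q(s,\cdot)$, then $\Phi(X)(s)=\Phi(Y)(s)$.

Property 3 is automatic for countable $S$. Concavity implies
$$\Phi(\theta X)\ge\theta\,\Phi(X)\qquad(0\le\theta\le1).\tag{1}$$
Throughout, $\mu=\operatorname{lfp}\Phi=\sup_k\Phi^k(0)$.

### Programs

In the following standard semantics, $\kappa$ is a Markov kernel, which covers assignments and discrete or continuous sampling. The probability $p$ may depend on the state, which covers conditionals. Rewards $g$ are expectations and can model runtime. All data are measurable.

| $C$ | $\mathrm{wp}(C)(f)$ |
|---|---|
| sample $\kappa$ | $\kappa f$ |
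| reward $g$ | $g+f$ |
| $C_1;C_2$ | $\mathrm{wp}(C_1)(\mathrm{wp}(C_2)(f))$ |
| $C_1\,[p]\,C_2$ | $p\,\mathrm{wp}(C_1)(f)+(1-p)\,\mathrm{wp}(C_2)(f)$ |
| $C_1\,\square\,C_2$ | $\mathrm{wp}(C_1)(f)\wedge\mathrm{wp}(C_2)(f)$ |
| while $(\varphi)\,\{C'\}$ | $\operatorname{lfp}\Phi_f$, where $\Phi_f(X)=[\neg\varphi]f+[\varphi]\,\mathrm{wp}(C')(X)$ |

Every $\mathrm{wp}(C)$, and hence every $\Phi_f$, is admissible. This follows by induction on $C$.

Properties 1 and 2 are preserved by composition, weighted sums, minima and increasing limits. For a loop, apply this to the maps $f\mapsto\Phi_f^k(0)$.

For property 3, use $\kappa$ for sampling, the identity for rewards, the product of the two kernels for sequencing, and their average for either choice. For a loop whose body is dominated by $Q$, the kernel $\sum_{i\ge0}2^{-i-1}Q^i$ dominates every map $f\mapsto\Phi_f^k(0)$, and hence their limit.

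Without $\square$, the characteristic function has the form $\Phi(X)=r+PX$ for an expectation $r$ and a sub-Markov kernel $P$. Both the wp and the expected-runtime characteristic functions of [1] have this form, with $S$ countable.

### Certificates

A **certificate** consists of finite expectations $J,R$, a measurable function $U:S\to\mathbb N$, and integers $c_n\ge1$. For every integer $n\ge1$ it must satisfy the following two conditions.

**(S) Subinvariance.** The expectation $J_n=J\cdot(1-R/n)^+$ satisfies $J_n\le\Phi(J_n)$.

**(P) Progress.** Whenever $J(s)>0$ and $R(s)<n$, we have $U(s)\le c_n$ and
$$J(s)\ \le\ c_n\cdot\Phi\big(J\cdot[\,U<U(s)\text{ and }R<c_n\,]\big)(s).$$

A **pump** for the certificate is an expectation $A\le J$ such that $J+nA\le\Phi(J+nA)$ for all integers $n\ge1$.

Each condition applies $\Phi$ once, to an expression of fixed form with scalar parameters. The difference bound of [1] and the supermartingale condition of [4] are checks of the same kind.

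**Theorem 1.** *Let $\Phi$ be admissible.*

*(a) Soundness. Every certificate satisfies $J\le\mu$. If $A$ is a pump for it, then $J+\infty\cdot A\le\mu$.*

*(b) Completeness. Suppose $\mu$ is finite. For every probability measure $\nu$ on $S$, there is a certificate with $J=\mu$ $\nu$-almost everywhere. If $S$ is countable, there is a certificate with $J=\mu$ everywhere.*

**Theorem 2.** *Let $S$ be countable and $\Phi(X)=r+PX$, where $P$ is substochastic and $r:S\to[0,\infty]$. Then there are a certificate and a pump with $J+\infty\cdot A=\mu$.*

Thus, for every loop, postexpectation and candidate $I$ in the setting of [1],
$$I\le\mu\quad\Longleftrightarrow\quad I\le J+\infty\cdot A\ \text{ for some certificate and pump.}$$

Section 4 also proves relative completeness over arithmetic for discrete programs with finite $\mu$. Section 6 eliminates the parameter $n$ when there is no nondeterminism. Section 7 shows that, for this rule, the qualifications in Theorem 1(b) are necessary.

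## 3. Soundness

The first lemma says that a subinvariant is a lower bound as soon as some positive multiple of it is. Related statements for bounded expectations appear in [2] and [1, Section 6].

**Lemma 3.** *Let $X$ be finite with $X\le\Phi(X)$. If $\theta X\le\mu$ for some $\theta\in(0,1)$, then $X\le\mu$.*

*Proof.* Put $Y=(\mu-\theta X)/(1-\theta)$. By concavity,
$$\theta X+(1-\theta)Y=\mu=\Phi(\mu)\ge\theta\Phi(X)+(1-\theta)\Phi(Y)\ge\theta X+(1-\theta)\Phi(Y).$$
So $\Phi(Y)\le Y$, and Park induction gives $\mu\le Y$. Where $\mu$ is finite, this rearranges to $X\le\mu$. Elsewhere there is nothing to prove. ∎

*Proof of Theorem 1(a).* We claim that for all $i\ge0$ and $n\ge1$ there is $\theta(i,n)\in(0,1)$ with
$$\theta(i,n)\,J\le\mu\quad\text{on }\{U<i,\ R<n\}.$$
We use induction on $i$. For $i=0$ the set is empty.

For the step, put $\theta=\theta(i,c_n)$ and let $s$ satisfy $J(s)>0$, $U(s)\le i$ and $R(s)<n$. The expectation $X=J\cdot[U<U(s)\text{ and }R<c_n]$ satisfies $\theta X\le\mu$. By (1) and (P),
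$$\mu(s)=\Phi(\mu)(s)\ge\theta\,\Phi(X)(s)\ge\theta J(s)/c_n.$$
So we can take $\theta(i+1,n)=\theta/c_n$.

Since $U\le c_n$ wherever $J_n>0$, the claim gives $\theta(c_n+1,n)J_n\le\mu$. By (S) and Lemma 3, $J_n\le\mu$. Since $R$ is finite, $J=\sup_nJ_n\le\mu$.

For a pump we have $(J+nA)/(n+1)\le J\le\mu$. Lemma 3 gives $J+nA\le\mu$ for all $n$. ∎

## 4. Completeness

Assume $\mu$ is finite. We construct approximants $u_1,u_2,\dots$ of the normalized fixed point, each almost exact on the support of the previous one. We then show that the single function $R=\sum_k(1-u_k)$ encodes all their averages, up to an error that concavity absorbs.

### Step 1: Normalization

For measurable $Y:S\to[0,1]$, define $F(Y)=\Phi(\mu Y)/\mu$ where $\mu>0$, and $F(Y)=1$ where $\mu=0$. Since $\Phi(\mu Y)\le\mu$, the function $F(Y)$ takes values in $[0,1]$, and
$$\mu\,F(Y)=\Phi(\mu Y).\tag{2}$$
The map $F$ inherits properties 1–3, and $F^i(0)\uparrow1$ pointwise.

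### Step 2: Approximants with slack

For an integer $m\ge2$, let $\tau_m(x)=(1-1/m)x$ if $x>1/m$, and $\tau_m(x)=0$ otherwise. For a measurable set $E$, put
$$G_{E,m}(Y)=1_E\cdot\tau_m(F(Y)),\qquad u(E,m)=G_{E,m}^{\,m}(0).$$

**Lemma 4.** *Let $u=u(E,m)$ and $D=\{u>0\}\subseteq E$.*

*(a) $u\le(1-1/m)F(u)$, and $u\ge1/(2m)$ on $D$.*

*(b) There is a measurable $\rho:D\to\{1,\dots,m\}$ such that $F(1_B)(s)>1/m$ for every $s\in D$, where $B=\{t\in D:\rho(t)<\rho(s)\}$.*

*(c) $u(E,m)$ is monotone in $E$. If $E_m\uparrow S$, then $u(E_m,m)\to1$ pointwise.*

*Proof.* Write $G=G_{E,m}$. It is monotone, so its iterates from $0$ increase.

(a) We have $u\le G(u)\le(1-1/m)F(u)$. Every nonzero value of $\tau_m$ is at least $1/(2m)$.

(b) Let $\rho(s)$ be the least $i$ with $G^i(0)(s)>0$. For this $i$ we have $G^{i-1}(0)\le1_B$ and $F(G^{i-1}(0))(s)>1/m$.

(c) The map $G_{E,m}$ is monotone in $E$ and $m$, and $x-1/m\le\tau_m(x)\le x$ on $[0,1]$. Induction on $i$ and continuity of $F$ give $G_{E_m,m}^{\,i}(0)\uparrow F^i(0)$ as $m\to\infty$. Hence $\liminf_m u(E_m,m)\ge F^i(0)$ for every $i$. ∎

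### Step 3: Nesting the approximants

**Lemma 5.** *There are integers $2=m_1<m_2<\cdots$ and measurable sets $E_k$ with $\nu(\bigcup_kE_k)=1$ such that*
$$u(E_{k+1},m_{k+1})\ge1-\eta_k\ \text{ on }E_k,\qquad\text{where }\eta_k=2^{-k-1}m_k^{-2}.\tag{3}$$
*If $S$ is countable, the $E_k$ can be taken finite with union $S$.*

*Proof for countable $S$.* Let $S_m$ consist of the first $m$ states in an enumeration, and put $E_k=S_{m_k}$. Choose $m_{k+1}$ as the least $m>m_k$ with $u(S_m,m)>1-\eta_k$ on the finite set $E_k$. It exists by Lemma 4(c).

*Proof in general.* Here $E_k$ depends on all later sets, so we obtain the whole sequence as a fixed point.

Let $\lambda=\sum_{i\ge0}2^{-i-1}\nu Q^i$. If $\lambda(N)=0$, then $\nu(N)=0$, and $Q(s,N)=0$ for $\lambda$-almost every $s$. Given such an $N$, put
$$N_0=N,\qquad N_{i+1}=N_i\cup\{s:Q(s,N_i)>0\},\qquad N^*=\textstyle\bigcup_iN_i.$$
Then $N^*$ is $\lambda$-null, and $Q(s,N^*)=0$ for all $s\notin N^*$. Domination and induction on the iterates give
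$$E\setminus N^*=E'\setminus N^*\quad\Longrightarrow\quad u(E,m)=u(E',m)\text{ outside }N^*.\tag{4}$$

*Claim.* For $\eta,\beta>0$, every sufficiently large $m$ satisfies, for all measurable $E$,
$$\lambda(S\setminus E)\le2^{-m}\quad\Longrightarrow\quad\lambda\{u(E,m)<1-\eta\}\le\beta.$$

Otherwise, choose a counterexample $H_m$ for infinitely many $m$, and put $H_m=S$ for the other $m$. The sets $H'_m=\bigcap_{j\ge m}H_j$ increase to the complement of a null set $N$. By (4),
$$u(H_m,m)\ge u(H'_m,m)=u(H'_m\cup N,m)\quad\lambda\text{-almost everywhere}.$$
The right side tends to $1$ pointwise by Lemma 4(c), and hence in measure. This contradiction proves the claim.

Using the claim, choose $m_{k+1}>m_k$ recursively so that the monotone maps
$$\Gamma_k(E)=\{u(E,m_{k+1})\ge1-\eta_k\}$$
satisfy
$$\lambda(S\setminus E)\le2^{-m_{k+1}}\quad\Longrightarrow\quad\lambda(S\setminus\Gamma_k(E))\le2^{-m_k}.\tag{5}$$

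For countable ordinals $\alpha$, define $E_k^0=S$ and $E_k^{\alpha+1}=\Gamma_k(E_{k+1}^\alpha)$, and take intersections at limits. These sets are measurable and decrease with $\alpha$. They satisfy $\lambda(S\setminus E_k^\alpha)\le2^{-m_k}$, by (5) at successors and by continuity of measure at limits.

The real number $\sum_k2^{-k}\lambda(E_k^\alpha)$ cannot strictly decrease at uncountably many steps. So for some countable $\alpha$, the set $N=\bigcup_k(E_k^\alpha\setminus E_k^{\alpha+1})$ is null. Put $E_k=E_k^\alpha\setminus N^*$.

Every $s\in E_k$ lies in $\Gamma_k(E_{k+1}^\alpha)$ and outside $N^*$, so (4) gives (3). Finally, $\lambda(S\setminus E_k)\to0$, so $\nu(\bigcup_kE_k)=1$. ∎

### Step 4: The certificate

Write $u_k=u(E_k,m_k)$ and $D_k=\{u_k>0\}$, and take $\rho_k$ from Lemma 4(b). By (3), $D_k\subseteq E_k\subseteq D_{k+1}$. Put $D=\bigcup_kD_k$ and $c_n=m_1+\dots+m_n$, with $c_0=0$.

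For $s\in D$, let $k(s)$ be the least $k$ with $s\in D_k$, and define
$$J(s)=\mu(s),\qquad R(s)=\sum_{k\ge1}(1-u_k(s)),\qquad U(s)=c_{k(s)-1}+\rho_{k(s)}(s).$$
The series converges by (3). Outside $D$, put $J=R=U=0$.

**Verification of (S).** Let
$$a_n=\frac{u_1+\dots+u_n}{n},\qquad y_n=1_D\,(1-R/n)^+,\qquad\theta_n=1-\frac1{m_n}.$$
We first show that
$$\theta_na_n\le y_n\le a_n.\tag{6}$$
Outside $D_n$, the functions $u_1,\dots,u_n$ vanish, so $a_n=y_n=0$. On $D_n$, (3) and Lemma 4(a) give
$$0\le na_n-(n-R)=\sum_{k>n}(1-u_k)\le\sum_{k\ge n}\eta_k\le\frac1{2m_n^2}\le\frac{u_n}{m_n}\le\frac{na_n}{m_n}.$$
This proves (6).

By Lemma 4(a), $u_k\le\theta_nF(u_k)$ for all $k\le n$. Averaging and using concavity gives $a_n\le\theta_nF(a_n)$. With (1) and (6), we obtain
$$y_n\le a_n\le\theta_nF(a_n)\le F(\theta_na_n)\le F(y_n).$$
Since $J_n=\mu y_n$, multiplying by $\mu$ and using (2) gives (S).

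**Verification of (P).** By (6), $D_n=D\cap\{R<n\}$. So if $J(s)>0$ and $R(s)<n$, then $k=k(s)\le n$, and $U(s)\le c_n$.

Let $B=\{t\in D_k:\rho_k(t)<\rho_k(s)\}$. Every $t\in B$ has $R(t)<k\le c_n$. It also has $U(t)<U(s)$: this is immediate if $k(t)=k$, and otherwise $U(t)\le c_{k-1}$. By (2) and Lemma 4(b),
$$\Phi\big(J\cdot[U<U(s)\text{ and }R<c_n]\big)(s)\ \ge\ \Phi(\mu1_B)(s)\ \ge\ \frac{\mu(s)}{m_k}\ \ge\ \frac{J(s)}{c_n}.$$

Since $\nu(D)=1$, and $D=S$ in the countable case, Theorem 1(b) follows. ∎

### Relative completeness

Call an expectation $X$ on $\mathbb Q^d$ *arithmetical* if its cut $\{(s,q):q\in\mathbb Q,\ q<X(s)\}$ is definable in first-order arithmetic.

**Corollary 6.** *Consider a loop over $\mathbb Q^d$, possibly with demonic choice, whose sampling statements are computable assignments. Suppose its guards are computable, and its probabilities and rewards are computable and rational-valued. If $f$ is arithmetical and $\mu$ is finite, then there is an arithmetical certificate with $J=\mu$. Its conditions (S) and (P) are sentences of arithmetic.*

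*Proof.* By induction on $C$, the cut of $\mathrm{wp}(C)(X)$ can be enumerated uniformly from an enumeration of the cut of $X$. This is because weighted sums, minima and increasing limits have that property. So $\mu$ is arithmetical, and $\Phi$ maps arithmetical families to arithmetical families.

With the cuts of $f$ and $\mu$ as oracles, the cuts of $G_{S_m,m}^{\,i}(0)$ are enumerable uniformly in $i$ and $m$. The countable construction defines $m_k,\rho_k,R,U$ and $c_n$ from these by recursion on $k$, minimization and nonnegative sums. All of them are therefore arithmetical. ∎

## 5. Infinite values

We prove Theorem 2. View $P$ as a Markov chain that may be killed and that collects $r(s)$ at each visit to $s$. Paths follow transitions of positive probability.

For $K\subseteq S$, let $\mu_K=\operatorname{lfp}(1_{S\setminus K}\Phi)$. This is the expected reward collected before the first visit to $K$. Let $K_i$ consist of the first $i$ states in an enumeration of $S$.

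### Grounded expectations

Call a finite $X$ *grounded* if it is the least fixed point of $Y\mapsto X\wedge\Phi(Y)$. This map is admissible and lies below $\Phi$. By Theorem 1(b), a grounded $X$ is therefore the function $J$ of a certificate for $\Phi$. It also satisfies $X\le\Phi(X)$. We need four facts.

**(G1)** If $X$ is grounded, so is $\theta X$ for $\theta\in[0,1]$. This follows by applying (1) to the iterates. A supremum of grounded expectations is grounded if it is finite, by monotonicity of least fixed points.

**(G2)** If $X$ is grounded and $X\le X'\le\Phi(X)$ with $X'$ finite, then $X'$ is grounded. Indeed, $\operatorname{lfp}(X'\wedge\Phi)$ is at least $X$, hence at least $X'\wedge\Phi(X)=X'$.

**(G3)** $\mu_K$ is an increasing limit of grounded expectations vanishing on $K$. Take $X_m=\operatorname{lfp}\big((m1_{S\setminus K})\wedge\Phi\big)$. Below $X_m$, this map agrees with $X_m\wedge\Phi$, so $X_m$ is grounded. The limit is a fixed point of $1_{S\setminus K}\Phi$ below $\mu_K$, so it equals $\mu_K$.

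**(G4)** $\mu\cdot[\mu<\infty]$ is grounded, because no transition leaves $\{\mu<\infty\}$.

### Witnesses

A *witness* is a pair $(X,A)$ such that $X$ is grounded, $0\le A\le X$, and at every state $s$,
$$A(s)\le PA(s)\quad\text{or}\quad\Phi(X)(s)=\infty.$$
Then $X+nA\le\Phi(X)+nPA=\Phi(X+nA)$, so $A$ is a pump. Let $W$ be the set of states $s$ such that some witness has $A(s)>0$.

**Lemma 7.** *$\mu$ is finite outside $W$.*

*Proof.* **(i) No transition leads from $S\setminus W$ into $W$.** Let $(X,A)$ be a witness and suppose $a=P(s,t)A(t)>0$. By (G2), $(X\vee a1_{\{s\}},\,A\vee a1_{\{s\}})$ is a witness. So $s\in W$.

**(ii) Every $t\notin W$ has a finite set $L_t$ with $\Phi(\mu_{L_t})(t)<\infty$.** Otherwise, (G3) gives for each $i$ a grounded $X_i$ that vanishes on $K_i$ and has $\Phi(X_i)(t)\ge i$. At any state only finitely many $X_i$ are nonzero. So $X=\sup_iX_i$ is grounded, and $\Phi(X)(t)=\infty$. By (G2), $(X\vee1_{\{t\}},1_{\{t\}})$ is a witness, a contradiction.

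**(iii) Suppose $s\notin W$ and $\mu_K(s)=\infty$, and let $K'=K\cup\{t\}$. Then some path avoiding $K$ leads from $s$ to a state where $\mu_{K'}=\infty$.** The path may have length zero.

Let $C$ be the set of states reachable from $s$ by paths avoiding $K$, and suppose $\mu_{K'}$ is finite on $C$. Then $t\in C$, since otherwise $\mu_K(s)=\mu_{K'}(s)$. By (i), $t\notin W$.

Let $b=\Phi(\mu_{K'})(t)$, the expected reward from $t$ until the next visit to $K'$. Let $p$ be the probability of returning from $t$ to $t$ before visiting $K$. Splitting runs at their visits to $t$ gives
$$\infty=\mu_K(s)\le\mu_{K'}(s)+b\sum_{i\ge0}p^i.\tag{7}$$

Let $M<\infty$ bound $\mu_{K'}$ on the finite set $C\cap L_t$. Splitting runs at their first visit to $L_t$ gives $\mu_{K'}\le\mu_{L_t}+M$ on $C$. Every successor of $t$ lies in $C$ or in $K$, where $\mu_{K'}$ vanishes. Hence $b\le\Phi(\mu_{L_t})(t)+M<\infty$.

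Now (7) forces $p=1$ and $b>0$. So the states reachable from $t$ form a recurrent class $H$, and $r>0$ somewhere on $H$.

The function $Y=\operatorname{lfp}(1_H\wedge\Phi)$ satisfies $Y=1\wedge(r+PY)\ge PY$ on $H$. A nonnegative function with $Y\ge PY$ on a recurrent class is constant there [12]. Evaluating at a state with $r>0$ shows that the constant is $1$. Thus $(1_H,1_H)$ is a witness, contradicting $t\notin W$.

**(iv) Conclusion.** Suppose $z_0\notin W$ and $\mu(z_0)=\infty$. By (i) and (iii), there are states $z_i\notin W$ with $\mu_{K_i}(z_i)=\infty$, and finite paths from $z_i$ to $z_{i+1}$ avoiding $K_i$.

Concatenate these segments into a path $x_0,x_1,\dots$. It is infinite because $z_i\notin K_i$. Let $i(j)$ be the index of the segment containing the step from $x_j$ to $x_{j+1}$. Then $i(j)\to\infty$. Also $\mu_{K_{i(j)}}(x_j)=\infty$, because $x_j$ reaches $z_{i(j)+1}$ while avoiding $K_{i(j)}$.

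Put $a_j=1/\prod_{l<j}P(x_l,x_{l+1})$. By (G3), choose a grounded $X_j$ that vanishes on $K_{i(j)}$ and has $X_j(x_j)\ge a_j$. Then $X=\sup_jX_j$ is finite, hence grounded.

The function $A=\sup_ja_j1_{\{x_j\}}$ satisfies $A\le X$. It satisfies $A\le PA$ because $P(x_j,x_{j+1})a_{j+1}=a_j$. So $(X,A)$ is a witness with $A(z_0)\ge1$, a contradiction. ∎

*Proof of Theorem 2.* Choose countably many witnesses $(X_i,A_i)$ such that the supports of the $A_i$ cover $W$. Choose $\theta_i\in(0,1]$ with $\theta_iX_i\le1$ on $K_i$, and put
$$J=\big(\mu\cdot[\mu<\infty]\big)\vee\sup_i\theta_iX_i,\qquad A=\sup_i\theta_iA_i.$$
Then $J$ is finite, and it is grounded by (G1) and (G4).

If $\Phi(J)(s)<\infty$, then every $\Phi(X_i)(s)$ is finite by (1), and so $A(s)\le PA(s)$. Hence $(J,A)$ is a witness, which gives a certificate and a pump. Lemma 7 gives $J+\infty\cdot A\ge\mu$, and soundness gives equality. ∎

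## 6. A rule without the parameter $n$

Without nondeterminism, one extra inequality of Park type is enough. For a nonincreasing function $h:[0,\infty)\to(0,\infty)$, read $I\,h(V/I)$ as $0$ where $I=0$ or $V=\infty$.

**Theorem 8.** *Let $\Phi(X)=r+PX$ for a nonnegative kernel $P$ on a measurable space. Let $I$ be finite with $I\le\Phi(I)$. If an expectation $V$ and a function $h$ as above satisfy*
$$PV+I\,h(V/I)\le V,\tag{8}$$
*then $I\le\mu$ on $\{V<\infty\}$.*

*Conversely, suppose $I\le\mu$ and $\mu$ is finite. Then for every probability measure $\nu$, (8) has a solution $(V,h)$ with $V<\infty$ $\nu$-almost everywhere.*

The rule of [8] is subsumed by the case $h=1$. Allowing $h$ to decrease makes it complete.

*Proof.* Put $w=I\,h(V/I)$. Iterating (8) gives $P^kV\le V$ and $\sum_kP^kw\le V$. For every $n$ we have $I\le V/n+w/h(n)$, as one sees by distinguishing $V\ge nI$ from $V<nI$. So $\limsup_kP^kI\le V/n$ on $\{V<\infty\}$, and hence $P^kI\to0$ there. The first claim follows from
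$$I\le\Phi^k(I)=\Phi^k(0)+P^kI.$$

For the converse, put $e_i=P^i\mu=\mu-\Phi^i(0)$, which decreases to $0$. Choose $k_1<k_2<\cdots$ such that $v_j=(e_0+\dots+e_{k_j-1})/k_j$ satisfies $\nu\{v_j>2^{-j}\}\le2^{-j}$. By Borel–Cantelli, $V=\sum_jv_j$ is finite $\nu$-almost everywhere. Telescoping gives
$$V=PV+\sum_j(\mu-e_{k_j})/k_j.$$

At a state with $I>0$ and $V<\infty$, let $j=\lfloor2V/I\rfloor+1$. Then $je_{k_j}\le v_1+\dots+v_j\le V$. So $e_{k_j}\le I/2$, and $\mu-e_{k_j}\ge I/2$. Thus (8) holds with $h(x)=1/(2k_{\lfloor2x\rfloor+1})$. ∎

## 7. Examples and limits

**An exact value with divergence, nondeterminism and continuous sampling.** Let $x\ge1$ be an integer, let $y\ge0$ be real, and take the unbounded postexpectation $f=y$.

```
while (x > 1) {
  y := y * Unif[0,2];
  { x := x+1 [(x+1)/(2x)] x := x-1 }  □  { x := x+1 [1/2] x := x-1 }
}
```

Take $J=y/x$, $R=U=x$ and $c_n=n$. The first branch preserves $1/x$ in expectation, and the second increases it. So $\Phi(J)=J$, and Jensen's inequality gives (S) for $J_n=y\,(1/x-1/n)^+$.

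In either branch the downward step contributes at least $J/2$, which gives (P). Together with Park induction, this proves $\mu=y/x$.

The loop is not almost surely terminating, so the optional stopping rules of [1] do not apply. Even with only the first branch, the condition of [8] fails. It would make $\sum_kP^kJ$ finite, but $P^kJ/J$ is a tail probability for the hitting time of a symmetric random walk, which has infinite mean.

**An infinite expected runtime.** The number of steps of the symmetric random walk on $\mathbb N$ has characteristic function
$$\Phi(X)(x)=[x>0]\big(1+\tfrac12X(x-1)+\tfrac12X(x+1)\big).$$
Take $J=R=A=x$, $U=0$ and $c_n=n$. One step lowers $x-x^2/n$ by $1/n\le1$ in expectation, which gives (S). Condition (P) reads $x\le n$, and $A$ is a pump. Hence $\mu(x)=\infty$ for $x>0$.

**Nondeterminism requires an integer parameter.** Consider
$$\Phi(X)(k)=2^k\wedge(1+X(k+1)),\qquad k\ge1.$$
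The demon either pays $2^k$ and stops, or pays $1$ and continues. Here $\mu(k)=2^k$, and Theorem 1 provides a certificate with $J=\mu$.

No such certificate satisfies (S) for all *real* $n\ge1$. Taking $n=R(k+1)\vee1$ would give $R(k+1)(1-2^{-k})\le R(k)$, so $R$ would be bounded. Then (P) would hold with a single constant $c$. It would force $U(k+1)<U(k)$ whenever $2^k>c$, which is impossible.

This example also defeats the Doob reduction to termination. Dividing by $\mu$ gives the continuing transition weight $2$. Rescaling that branch to total weight $1$ makes it continue with probability $2^{k+1}/(2^{k+1}+1)$. The resulting process does not terminate almost surely.

**"Almost everywhere" is necessary on uncountable spaces.** Consider a loop that takes an input $g\in\mathbb N^{\mathbb N}$, draws $i\ge1$ with probability $2^{-i}$, and then counts down from $g(i)$, one step per iteration. Its termination probability is $1$.

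Suppose a certificate has $J=1$ everywhere, and let $R(g)<n$. Condition (S) with parameter $n2^i$ forces $R<n2^i$ throughout the $i$-th countdown. Condition (P) then gives $g(i)\le c_{n2^i}$. For the input $g(i)=1+c_{i2^i}$, this fails at $i=n$.

**Finiteness is necessary under nondeterminism.** On $S=\{*,1,2,\dots\}$, consider
$$\Phi(X)(*)=1+X(*),\qquad\Phi(X)(k)=\big(2^{-k}+X(k+1)\big)\wedge4^{-k}X(*).$$
Then $\mu(*)=\infty$ and $\mu(1)=1$. The function $J$ of a certificate is a finite subinvariant, by (S) and monotonicity. Hence $J(1)\le1-2^{1-k}+4^{-k}J(*)<1$ for large $k$. A pump cannot help, because soundness forces $A(1)=0$.

Two weaker statements do hold for every admissible $\Phi$ on a countable space. First, the certified functions $\operatorname{lfp}(m\wedge\Phi)$ increase to $\mu$, so every strict lower bound at a state is provable. Second, once $Z=\{\mu=\infty\}$ is known, Theorem 1 applied to $X\mapsto\Phi(X+\infty\cdot1_Z)$ on $S\setminus Z$ certifies all remaining values exactly.

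**Scope.** Angelic choice and unbounded demonic choice are not covered. Recursive programs are covered by taking configurations as states, in which case the certificate may depend on the call stack. As with Park induction, completeness asserts that certificates exist and gives no algorithm for finding them.
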